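\documentclass[10pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amsthm}
\usepackage[english]{babel}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\SND}{\mathrm{SND}}

\title{The minimum number of strong nodal domains\\ for the ternary Hamming graphs, the Johnson graphs\\ and the Grassmann graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A strong nodal domain of a function on a graph is a connected component of the set where the function is positive or of the set where it is negative. We ask how few such domains an eigenfunction with a prescribed eigenvalue can have. For the Hamming graphs $H(n,q)$ with $q\ge 3$, Valyuzhenich and Vorob'ev answered this question in all cases but one, the largest Laplacian eigenvalue of $H(n,3)$. We settle that case: the minimum equals $3$ for every $n\ge 2$. We also solve the problem for all Johnson graphs and all Grassmann graphs. For these graphs the minimum equals $2$ for every nonzero Laplacian eigenvalue, except for the largest eigenvalue of $J(4,2)$, where it equals $3$. Each minimum that we find is attained by an eigenfunction without zeros.
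\end{abstract}

\section{Introduction}

Courant's theorem bounds the number of nodal domains of an eigenfunction from above, in terms of the position of the eigenvalue in the spectrum. Its analogue for graphs was proved by Davies, Gladwell, Leydold and Stadler \cite{DGLS}; see the book \cite{BLS} for the surrounding theory. The opposite question, how small the number of nodal domains can be, is of particular interest when eigenvalues have large multiplicities. On the sphere, Stern \cite{Stern} and Lewy \cite{Lewy} found eigenfunctions with arbitrarily large eigenvalues and only two or three nodal domains.

For the hypercubes $H(n,2)$ the question was raised in 2004 by B\i y\i ko\u{g}lu, Hordijk, Leydold, Pisanski and Stadler \cite{BHLPS}. They found eigenfunctions with Laplacian eigenvalue $2i$ and two strong nodal domains for $1\le i\le n/2$, and conjectured that such functions exist for $1\le i\le n-2$. They also showed that for $i=n-1$ and $n\ge3$ there are at least $n$ domains. Valyuzhenich and Vorob'ev \cite{VV} proved the conjecture for $i$ up to about $2n/3$, and He and Zhao \cite{HZ} recently proved it in full. The same problem for $H(n,q)$ with $q\ge3$ is Problem 3 of \cite{VV}. It is shown there that the minimum is $2$ for every nonzero eigenvalue, apart from the eigenvalue $3n$ of $H(n,3)$, which is left open.

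Here we prove that in this remaining case the minimum is $3$ for all $n\ge2$. Thus two domains are impossible, but, in contrast with the two largest eigenvalues of the hypercube, the minimum does not grow with $n$. We then determine the minimum for every eigenvalue of the Johnson graphs and of the Grassmann graphs. We are not aware of earlier results on the problem for these two families.

The constructions are inductive. We place an eigenfunction of a smaller graph and its negative on two slices of the larger graph, and then add a small eigenfunction that joins the domains through the zero set. Joining nodal domains by a small perturbation inside an eigenspace is the classical idea of Stern and Lewy. For the Johnson graphs, our passage to the larger graph reverses the operation of taking the difference of two slices, which was used for minimum supports in \cite{VMV}.

Section 2 contains the definitions and the standard facts that we need. Section 3 presents the small eigenfunctions from which the inductions start. Section 4 is devoted to the lemmas on perturbations. The graphs $H(n,3)$ are treated in Section 5, the Johnson graphs in Section 6, and the Grassmann graphs in Section 7. We close in Section 8 with some remarks and examples.

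\section{Basic definitions}

Let $G$ be a finite connected $k$-regular graph and let $f$ be a real function on its vertices. A vertex $x$ is called {\em positive}, {\em negative} or a {\em zero} according to the sign of $f(x)$. We call a set of vertices connected if it induces a connected subgraph. The {\em strong nodal domains} of $f$, or simply its {\em domains}, are the connected components of the set of positive vertices and those of the set of negative vertices. Their number is denoted by $\SND(f)$.

The {\em $\theta$-eigenspace} of $G$ consists of the functions $f$ with $Af=\theta f$, where $A$ is the adjacency matrix. It is also the eigenspace of the Laplacian $kI-A$ for the eigenvalue $k-\theta$. If $\theta\ne k$, the values of such a function add up to zero. Hence $\SND(f)\ge2$ for $f\not\equiv0$, and we use this bound without further comment.

The vertices of the {\em Hamming graph} $H(n,q)$ are the words of length $n$ over $\{0,1,\ldots,q-1\}$, and two words are adjacent when they differ in one position. Its Laplacian eigenvalues are $qi$ for $0\le i\le n$, and we write $U_i(n,q)$ for the corresponding eigenspaces. A {\em line in direction $r$} is a set of $q$ words that agree outside position $r$. Let $J_r$ be the operator that replaces $f(x)$ by the sum of $f$ over the line through $x$ in direction $r$. These operators are positive semidefinite, and the Laplacian is $qnI-\sum_r J_r$. Therefore
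\begin{equation}\label{lines}
f\in U_n(n,q)\quad\Longleftrightarrow\quad\text{the sum of $f$ over every line is zero.}
\end{equation}

Let $n\ge2w\ge0$. The vertices of the {\em Johnson graph} $J(n,w)$ are the $w$-subsets of an $n$-set, and $X,Y$ are adjacent when $|X\cap Y|=w-1$. The eigenvalues of its adjacency matrix are
$$\theta_i(n,w)=(w-i)(n-w-i)-i,\qquad 0\le i\le w.$$
We denote the $\theta_i(n,w)$-eigenspace by $V_i(n,w)$.

For a prime power $q$, the vertices of the {\em Grassmann graph} $J_q(n,w)$ are the $w$-dimensional subspaces of $\mathbb{F}_q^n$, and $X,Y$ are adjacent when $\dim(X\cap Y)=w-1$. With $[m]=(q^m-1)/(q-1)$, the eigenvalues of its adjacency matrix are
$$\eta_i(n,w)=q^{i+1}[w-i][n-w-i]-[i],\qquad 0\le i\le w.$$
We denote the $\eta_i(n,w)$-eigenspace by $W_i(n,w)$.

The distance between $X$ and $Y$ is $w-|X\cap Y|$ in $J(n,w)$ and $w-\dim(X\cap Y)$ in $J_q(n,w)$. Both graphs are {\em distance-transitive}: any two ordered pairs of vertices at the same distance are equivalent under an automorphism. In each of the three families the eigenspace with $i=0$ consists of the constants. These facts can be found in \cite[Sections 9.1--9.3]{BCN}.

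\section{Constructions of small eigenfunctions}

We define functions $\alpha$ and $\beta$ on $H(2,3)$ by the following matrices, whose rows and columns are numbered $0,1,2$:
$$
\alpha=\begin{pmatrix}4&-2&-2\\ 1&1&-2\\ -5&1&4\end{pmatrix},\qquad
\beta=\begin{pmatrix}-1&-2&3\\ -2&1&1\\ 3&1&-4\end{pmatrix}.
$$
We write $xy$ for the vertex in row $x$ and column $y$, and put
$$P=\{00,10,11,21,22\},\qquad N=\{01,02,12\}.$$

\begin{lemma}\label{base Hamming}
The functions $\alpha$ and $\beta$ belong to $U_2(2,3)$ and have no zeros. The domains of $\alpha$ are the positive domain $P$ and the negative domains $N$ and $\{20\}$. In addition:
\begin{enumerate}
\item $\beta$ is positive at the adjacent vertices $11\in P$ and $12\in N$.
\item $\beta$ is negative at the adjacent vertices $00\in P$ and $01\in N$.
\item $\beta$ is positive at the vertex $20$ and at its neighbor $21\in P$.
\end{enumerate}
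\end{lemma}
\begin{proof}
All row sums and column sums are zero, so (\ref{lines}) applies. The sets $P$ and $N$ are paths in the order in which they are listed, and the four neighbors of $20$ lie in $P$. The rest can be read off from the matrices.
\end{proof}

The next function comes from the well-known $2$-$(6,3,2)$ design. For a $2$-subset $S$ of $\mathbb{Z}_5$, let $\varphi(S)=1$ if $S$ is a {\em side} $\{t,t+1\}$, and let $\varphi(S)=-1$ if $S$ is a {\em diagonal} $\{t,t+2\}$. We define a function $\gamma$ on the $3$-subsets of $\mathbb{Z}_5\cup\{\infty\}$ by
$$\gamma(S\cup\{\infty\})=\varphi(S),\qquad \gamma(\mathbb{Z}_5\setminus S)=-\varphi(S).$$

\begin{lemma}\label{base Johnson}
The function $\gamma$ belongs to $V_3(6,3)$, has no zeros, and satisfies $\SND(\gamma)=2$.
\end{lemma}
\begin{proof}
We first check that the sum of $\gamma$ over the triples containing a given pair is zero. For a pair $\{t,\infty\}$ this holds because $t$ lies on two sides and two diagonals. For a pair $S\subset\mathbb{Z}_5$ the sum is $\varphi(S)-\sum\varphi(Y)$, where $Y$ runs over the three pairs in $\mathbb{Z}_5\setminus S$. Two of these pairs have the same type as $S$ and one has the other type, so the sum is zero. Adding these relations for the three pairs in a triple $X$ gives $3\gamma(X)+(A\gamma)(X)=0$. Since $\theta_3(6,3)=-3$, we get $\gamma\in V_3(6,3)$.

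The positive vertices are the sides extended by $\infty$ and the complements of the diagonals in $\mathbb{Z}_5$. Each of these two families is a $5$-cycle, and the edge between $\{0,1,\infty\}$ and $\{0,1,3\}$ joins them. In the same way, the negative vertices form two $5$-cycles joined by the edge between $\{0,2,\infty\}$ and $\{0,1,2\}$.
\end{proof}

\section{Gluing Lemma}

In this section we show how to join the domains of an eigenfunction through its zeros.

\begin{lemma}\label{gluing}
Let $U$ be an eigenspace of a connected vertex-transitive graph, and let $g\in U$ take both signs. Suppose that every zero of $g$ has a positive neighbor and a negative neighbor, and that one of the following conditions holds:
\begin{enumerate}
\item $\SND(g)=2$.
\item There are zeros $x,y$ of $g$, each having a neighbor in every domain of $g$, and there is $h\in U$ with $h(x)>0>h(y)$.
\end{enumerate}
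Then $U$ contains a function $f$ without zeros such that $\SND(f)=2$.
\end{lemma}
\begin{proof}
By vertex-transitivity, the functions in $U$ that vanish at a given vertex form a proper subspace. Hence the functions without zeros are dense in $U$. In the first case let $h$ be any of them. In the second case we may assume that $h$ has no zeros, because the inequalities $h(x)>0>h(y)$ define an open set.

Let $f=g+\varepsilon h$ with a small $\varepsilon>0$. Then $f$ has the sign of $g$ where $g\ne0$ and the sign of $h$ elsewhere, so it has no zeros. Every zero of $g$ is adjacent to a nonzero of $g$ at which $f$ has the same sign. Thus every domain of $f$ contains a domain of $g$, which settles the first case. In the second case, all positive domains of $g$ lie in the domain of $f$ that contains $x$, and all negative ones lie in the domain that contains $y$.
\end{proof}

The function $h$ required in the second condition is supplied by the following lemma.

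\begin{lemma}\label{separation}
Let $G$ be a connected distance-transitive graph in which for any two adjacent vertices there is a vertex at distance $2$ from both. Let $U$ be an eigenspace of $G$ that contains a nonconstant function. Then for any vertices $x,y$ at distance $2$ there is $h\in U$ with $h(x)>0>h(y)$.
\end{lemma}
\begin{proof}
Let $e_v$ be the orthogonal projection onto $U$ of the indicator function of a vertex $v$. Then $f(v)=\langle f,e_v\rangle$ for all $f\in U$, and all the vectors $e_v$ have the same norm.

Suppose that $e_x=e_y$. By distance-transitivity, $e_u=e_v$ for all $u,v$ at distance $2$. By the assumption on $G$, the same is true for all adjacent $u,v$. Then every function in $U$ is constant, a contradiction. So $h=e_x-e_y$ is nonzero, and $h(x)=-h(y)=\frac12\|e_x-e_y\|^2>0$.
\end{proof}

\section{Case of the graphs $H(n,3)$}

We now prove the main result on the Hamming graphs.

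\begin{theorem}\label{Hamming}
Let $n\ge2$, $f\in U_n(n,3)$ and $f\not\equiv0$. Then $\SND(f)\ge3$. If $\SND(f)=3$, then $|f|$ attains its maximum at exactly one vertex, and this vertex is a domain by itself. Moreover, for every $n\ge2$ the space $U_n(n,3)$ contains a function without zeros that has exactly three domains.
\end{theorem}
\begin{proof}
By (\ref{lines}), each of the $n$ lines through a nonzero of $f$ contains a vertex of the opposite sign. In particular, there are at least two positive and at least two negative vertices.

Let $z$ be a vertex at which $|f|$ attains its maximum $M$. Replacing $f$ by $-f$ if necessary, we assume that $f(z)=M$. On a line through $z$ the other two values add up to $-M$, and each of them is at least $-M$. So neither is positive, and $\{z\}$ is a domain. Since there is another positive vertex and there is a negative vertex, $\SND(f)\ge3$.

Suppose that $\SND(f)=3$ and $|f(z')|=M$ for a vertex $z'\ne z$. Then $\{z'\}$ is also a domain. If $f(z')<0$, each sign gives at least two domains, which is impossible. So $f(z')>0$, and $z,z'$ are the only positive vertices. A negative vertex has at least two positive neighbors, so it is adjacent to both $z$ and $z'$. Two nonadjacent vertices of a Hamming graph have at most two common neighbors, and these are nonadjacent. Hence there are two negative domains, again a contradiction.

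It remains to construct functions with three domains. For a vertex $u$ of $H(2,3)$, let $\bar u$ be the vertex of $H(n,3)$ obtained by appending $n-2$ zeros. We prove the following more precise statement.

\begin{lemma}\label{induction Hamming}
For every $n\ge2$ there is a function $f_n\in U_n(n,3)$ without zeros that has exactly one positive domain $P_n$ and exactly two negative domains $N_n$ and $\{z_n\}$. Here $z_n=\overline{20}$, $\bar u\in P_n$ for all $u\in P$, and $\bar u\in N_n$ for all $u\in N$.
\end{lemma}
\begin{proof}
For $n=2$ we take $f_2=\alpha$. Suppose that $f_n$ has been found. Let $c(0)=2$, $c(1)=c(2)=-1$, and
$$h(x_1,\ldots,x_n)=\beta(x_1,x_2)\,c(x_3)\cdots c(x_n).$$
Then $h\in U_n(n,3)$ by (\ref{lines}), $h$ has no zeros, and $h(\bar u)$ has the sign of $\beta(u)$. In particular, $h(z_n)>0$. Choose $\varepsilon>0$ such that $\varepsilon|h(x)|<|f_n(x)|$ for all $x$, and define
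$$
f_{n+1}(x,t)=\begin{cases}
f_n(x),&\text{if $t=0$;}\\
\varepsilon h(x),&\text{if $t=1$;}\\
-f_n(x)-\varepsilon h(x),&\text{if $t=2$.}
\end{cases}
$$
All line sums of this function are zero, so $f_{n+1}\in U_{n+1}(n+1,3)$. Its signs on the three slices are those of $f_n$, $h$ and $-f_n$, so it has no zeros.

\textbf{Positive vertices.} These are the vertices of the connected sets $P_n\times\{0\}$ and $N_n\times\{2\}$, the vertex $(z_n,2)$, and the vertices $(x,1)$ with $h(x)>0$. By Lemma~\ref{base Hamming}(1), the path
$$(\overline{11},0),\ (\overline{11},1),\ (\overline{12},1),\ (\overline{12},2)$$
is positive and joins $P_n\times\{0\}$ to $N_n\times\{2\}$. By Lemma~\ref{base Hamming}(3), the path
$$(z_n,2),\ (z_n,1),\ (\overline{21},1),\ (\overline{21},0)$$
is positive and ends in $P_n\times\{0\}$. Finally, a positive vertex $(x,1)$ with $x\ne z_n$ has a neighbor in $P_n\times\{0\}$ if $x\in P_n$, and a neighbor in $N_n\times\{2\}$ if $x\in N_n$. So the positive vertices form a single domain $P_{n+1}$.

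\textbf{Negative vertices.} These are the vertices of the connected sets $N_n\times\{0\}$ and $P_n\times\{2\}$, the vertex $z_{n+1}=(z_n,0)$, and the vertices $(x,1)$ with $h(x)<0$. All neighbors of $z_n$ lie in $P_n$, and $(z_n,1)$, $(z_n,2)$ are positive. Therefore $\{z_{n+1}\}$ is a domain. By Lemma~\ref{base Hamming}(2), the path
$$(\overline{01},0),\ (\overline{01},1),\ (\overline{00},1),\ (\overline{00},2)$$
is negative and joins $N_n\times\{0\}$ to $P_n\times\{2\}$. If $h(x)<0$, then $x\ne z_n$, so $(x,1)$ has a neighbor in one of these two sets. Hence the negative vertices other than $z_{n+1}$ form a single domain $N_{n+1}$.

Since $P_n\times\{0\}\subset P_{n+1}$ and $N_n\times\{0\}\subset N_{n+1}$, the induction step is complete.
\end{proof}

The functions $f_n$ give the last assertion of the theorem.
\end{proof}

It is proved in \cite{VV} that $U_i(n,q)$ contains a function with two domains if $q\ge4$ and $1\le i\le n$, and also if $q=3$ and $1\le i\le n-1$. For $H(1,3)$ the function $(1,-1,0)$ has two domains. Together with Theorem~\ref{Hamming}, this gives the full answer to Problem 3 of \cite{VV}.

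\begin{corollary}\label{all Hamming}
Let $q\ge3$ and $1\le i\le n$. The minimum of $\SND(f)$ over the nonzero functions $f\in U_i(n,q)$ equals $3$ if $q=3$ and $i=n\ge2$, and equals $2$ otherwise.
\end{corollary}

\section{Case of the Johnson graphs}

Let $n\ge2w\ge2$. We write the ground set as $B\cup\{a,b\}$ with $|B|=n-2$, and regard $J(n-2,w-1)$ as a graph on subsets of $B$. For a function $g$ on $J(n-2,w-1)$ we define a function $\tilde g$ on $J(n,w)$ by
$$
\tilde g(X)=\begin{cases}
g(X\cap B),&\text{if $X\cap\{a,b\}=\{a\}$;}\\
-g(X\cap B),&\text{if $X\cap\{a,b\}=\{b\}$;}\\
0,&\text{otherwise.}
\end{cases}
$$

\begin{lemma}\label{lift Johnson}
Let $1\le i\le w$, and let $g\in V_{i-1}(n-2,w-1)$ have no zeros. Then $\tilde g\in V_i(n,w)$, and every zero of $\tilde g$ has a positive neighbor and a negative neighbor.
\end{lemma}
\begin{proof}
Let $X=S\cup\{a\}$ with $S\subseteq B$. The neighbors of $X$ at which $\tilde g\ne0$ are $S\cup\{b\}$ and the sets $S'\cup\{a\}$ with $S'$ adjacent to $S$. Hence
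$$(A\tilde g)(X)=(\theta_{i-1}(n-2,w-1)-1)\,g(S)=\theta_i(n,w)\,\tilde g(X).$$
The sets $S\cup\{b\}$ are treated symmetrically.

Let $X$ be a zero of $\tilde g$. The transposition of $a$ and $b$ fixes $X$ and changes the sign of $\tilde g$. So $(A\tilde g)(X)=0$, and it suffices to find one neighbor of $X$ at which $\tilde g\ne0$. If $X\subseteq B$, we replace any element of $X$ by $a$. If $a,b\in X$, we replace $b$ by any element outside $X$.
\end{proof}

\begin{theorem}\label{Johnson}
Let $1\le i\le w\le n/2$ and $(n,w,i)\ne(4,2,2)$. Then $V_i(n,w)$ contains a function $f$ without zeros such that $\SND(f)=2$. The minimum of $\SND(f)$ over the nonzero functions $f\in V_2(4,2)$ equals $3$, and it is attained precisely by the functions without zeros.
\end{theorem}
\begin{proof}
The graph $J(4,2)$ is complete tripartite, and its parts are the three pairs of complementary sets. The space $V_2(4,2)$ consists of the functions that are constant on the parts and whose three values add up to zero. If $f\not\equiv0$ vanishes on a part, then it has opposite signs on the other two parts, and $\SND(f)=4$. If $f$ has no zeros, then two parts have the same sign and form one domain, while the third part gives two domains.

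We prove the first assertion by induction on $i$.

\textbf{Case $i=1$.} Take $g\equiv1$. Since $J(n-2,w-1)$ is connected, $\SND(\tilde g)=2$. The assertion follows from Lemma~\ref{lift Johnson} and Lemma~\ref{gluing}(1).

\textbf{Case $i\ge2$.} For $(n,w,i)=(6,3,3)$ we use Lemma~\ref{base Johnson}. Otherwise $(n-2,w-1,i-1)\ne(4,2,2)$, and by induction there is $g\in V_{i-1}(n-2,w-1)$ without zeros that has two domains $D^+$ and $D^-$. As the graph is connected, there are adjacent vertices $S\in D^+$ and $S'\in D^-$.

The nonzeros of $\tilde g$ split into four connected sets of constant sign, obtained by adding $a$ or $b$ to the members of $D^+$ or of $D^-$. So every domain of $\tilde g$ contains one of the vertices
$$S\cup\{a\},\quad S\cup\{b\},\quad S'\cup\{a\},\quad S'\cup\{b\}.$$
The vertices $x=S\cup S'$ and $y=(S\cap S')\cup\{a,b\}$ are zeros of $\tilde g$, each is adjacent to all four of these vertices, and the distance between them is $2$.

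Let us check the hypothesis of Lemma~\ref{separation}. In the present case $w\ge2$ and $n\ge5$, so $n-w\ge3$. Given adjacent vertices $X$ and $Y$, take $w-2$ elements of $X\cap Y$ and two elements outside $X\cup Y$. The resulting set is at distance $2$ from both $X$ and $Y$. Thus there is $h\in V_i(n,w)$ with $h(x)>0>h(y)$. It remains to apply Lemma~\ref{lift Johnson} and Lemma~\ref{gluing}(2) to $\tilde g$.
\end{proof}

\section{Case of the Grassmann graphs}

Let $n\ge2w\ge2$. We write $\mathbb{F}_q^n=L\oplus B$, where $L$ has a basis $a,b$, and let $\pi$ be the projection onto $B$ along $L$. We regard $J_q(n-2,w-1)$ as a graph on subspaces of $B$. For a function $g$ on this graph we define a function $\tilde g$ on $J_q(n,w)$ by
$$
\tilde g(X)=\begin{cases}
g(\pi X),&\text{if $X\cap L=\langle a\rangle$;}\\
-g(\pi X),&\text{if $X\cap L=\langle b\rangle$;}\\
0,&\text{otherwise.}
\end{cases}
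$$
For a set $D$ of vertices of $J_q(n-2,w-1)$, let $D_a$ be the set of vertices $X$ with $X\cap L=\langle a\rangle$ and $\pi X\in D$. The set $D_b$ is defined in the same way.

\begin{lemma}\label{lift Grassmann}
Let $1\le i\le w$, and let $g\in W_{i-1}(n-2,w-1)$ have no zeros. Then:
\begin{enumerate}
\item If $D$ is connected, then $D_a$ and $D_b$ are connected.
\item $\tilde g\in W_i(n,w)$.
\item Every zero of $\tilde g$ has a positive neighbor and a negative neighbor.
\end{enumerate}
\end{lemma}
\begin{proof}
1. Every vertex $X$ with $X\cap L=\langle a\rangle$ can be written uniquely as
$$X(S,\psi)=\langle a\rangle+\{s+\psi(s)b\mid s\in S\},$$
where $S=\pi X$ and $\psi$ is a linear functional on $S$. Two such vertices $X(S,\psi)$ and $X(S',\psi')$ are adjacent exactly when $\{s\in S\cap S'\mid\psi(s)=\psi'(s)\}$ has dimension $w-2$. This means that either $S'=S$ and $\psi'\ne\psi$, or $S'$ is adjacent to $S$ and $\psi'=\psi$ on $S\cap S'$. So the vertices with a given $S$ form a clique, and the cliques of adjacent $S,S'$ are joined by the edge between $X(S,0)$ and $X(S',0)$. Hence $D_a$ is connected, and by symmetry so is $D_b$.

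2. Let $X=X(S,\psi)$. By the above, among the vertices meeting $L$ in $\langle a\rangle$ it has $q^{w-1}-1$ neighbors with projection $S$, and $q$ neighbors with projection $S'$ for every $S'$ adjacent to $S$. If a neighbor $Y$ of $X$ meets $L$ in $\langle b\rangle$, then $C=X\cap Y$ is a complement of $\langle a\rangle$ in $X$, and $Y=C+\langle b\rangle$. Conversely, the $q^{w-1}$ complements $C$ give distinct neighbors of this kind, and all of them have projection $S$. Therefore
$$(A\tilde g)(X)=\bigl(q^{w-1}-1+q\,\eta_{i-1}(n-2,w-1)-q^{w-1}\bigr)g(S)=\eta_i(n,w)\,\tilde g(X),$$
where we used $q[i-1]+1=[i]$. The vertices meeting $L$ in $\langle b\rangle$ are treated symmetrically.

Now let $X$ be a zero of $\tilde g$. Write $X=(X\cap L)\oplus C$, and choose a complement $B'$ of $L$ that contains $C$. If $\dim(X\cap L)=1$, then $X\cap L=\langle\lambda a+\mu b\rangle$ with $\lambda\mu\ne0$. Otherwise put $\lambda=\mu=1$. Let $\sigma$ be the linear map that is the identity on $B'$ and exchanges $\lambda a$ with $\mu b$. It fixes $X$, exchanges $\langle a\rangle$ with $\langle b\rangle$, and satisfies $\pi\sigma=\pi$. So it permutes the neighbors of $X$ and changes the sign of $\tilde g$. Hence $(A\tilde g)(X)=0$.

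3. Let $X$ be a zero of $\tilde g$. Since $(A\tilde g)(X)=0$, it suffices to find one neighbor of $X$ at which $\tilde g\ne0$. If $L\not\subseteq X$, we take a hyperplane $E$ of $X$ with $E\cap L=0$, and use the neighbor $E+\langle a\rangle$. If $X=L\oplus C$, we take a vector $v\notin X$, and use the neighbor $C+\langle a,v\rangle$.
\end{proof}

\begin{theorem}\label{Grassmann}
Let $q$ be a prime power and $1\le i\le w\le n/2$. Then the eigenspace $W_i(n,w)$ of $J_q(n,w)$ contains a function $f$ without zeros such that $\SND(f)=2$.
\end{theorem}
\begin{proof}
We use induction on $i$.

\textbf{Case $i=1$.} Take $g\equiv1$. Then $\SND(\tilde g)=2$ by Lemma~\ref{lift Grassmann}(1), and the other two parts of that lemma allow us to apply Lemma~\ref{gluing}(1).

\textbf{Case $i\ge2$.} Let $g\in W_{i-1}(n-2,w-1)$ be a function without zeros that has two domains $D^+$ and $D^-$. Choose adjacent vertices $S\in D^+$ and $S'\in D^-$. By Lemma~\ref{lift Grassmann}(1), every domain of $\tilde g$ contains one of the vertices
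$$S+\langle a\rangle,\quad S+\langle b\rangle,\quad S'+\langle a\rangle,\quad S'+\langle b\rangle.$$
The vertices $x=S+S'$ and $y=(S\cap S')+L$ are zeros of $\tilde g$, each is adjacent to all four of these vertices, and the distance between them is $2$.

To check the hypothesis of Lemma~\ref{separation}, let $X$ and $Y$ be adjacent. Since $w\ge2$ and $n\ge w+2$, there are a subspace $R$ of dimension $w-2$ and vectors $v_1,v_2,v_3,v_4$, independent modulo $R$, such that $X=R+\langle v_1,v_2\rangle$ and $Y=R+\langle v_1,v_3\rangle$. The vertex $R+\langle v_2+v_3,v_4\rangle$ meets both $X$ and $Y$ in $R$, so it is at distance $2$ from both. Thus there is $h\in W_i(n,w)$ with $h(x)>0>h(y)$. Lemma~\ref{lift Grassmann} and Lemma~\ref{gluing}(2) complete the proof.
\end{proof}

\section{Discussion}

The extremal functions constructed above have no zeros, so small perturbations do not change their domains. Hence each minimum in Theorems~\ref{Hamming}, \ref{Johnson} and \ref{Grassmann} is attained on a nonempty open subset of the eigenspace. These eigenspaces are defined by rational equations, so the minima are also attained by integer-valued functions.

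\textbf{Example.} One step of the construction in Lemma~\ref{induction Hamming}, with $\varepsilon=1/3$ and multiplied by $3$, gives the function in $U_3(3,3)$ with the slices
$$
\begin{pmatrix}12&-6&-6\\ 3&3&-6\\ -15&3&12\end{pmatrix},\qquad
\begin{pmatrix}-1&-2&3\\ -2&1&1\\ 3&1&-4\end{pmatrix},\qquad
\begin{pmatrix}-11&8&3\\ -1&-4&5\\ 12&-4&-8\end{pmatrix}.
$$
Its three domains have $14$, $12$ and $1$ vertices. The last domain is the vertex with the value $-15$.

\textbf{Remark 1.} A {\em weak nodal domain} of $f$ is a component of $\{f\ge0\}$ or of $\{f\le0\}$ that contains a nonzero of $f$. For weak domains the space $U_n(n,3)$ is not exceptional. Indeed, let $d(0)=1$, $d(1)=-1$, $d(2)=0$, and $f(x)=d(x_1)\cdots d(x_n)$. The zeros of $f$ form a connected set, and every other vertex has a neighbor in this set. So $f$ has two weak nodal domains, although $\SND(f)=2^n$. By Theorem~\ref{Hamming}, for $n\ge2$ every function in $U_n(n,3)$ with two weak nodal domains must have a zero.

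\textbf{Remark 2.} The step in Lemma~\ref{induction Hamming} needs a third slice through which the other two are joined, so it has no counterpart for $q=2$. For the hypercube, the space $U_n(n,2)$ is spanned by a function with $2^n$ domains, and the minimum for $1\le i\le n-2$ is $2$ by \cite{HZ}. Thus, among the nonconstant eigenspaces of the Hamming graphs, the only ones not covered by these facts and Corollary~\ref{all Hamming} are the spaces $U_{n-1}(n,2)$, which we have not considered here.

\begin{thebibliography}{9}

\bibitem{BHLPS}
T.~B\i y\i ko\u{g}lu, W.~Hordijk, J.~Leydold, T.~Pisanski, P.~F.~Stadler, Graph Laplacians, nodal domains, and hyperplane arrangements, Linear Algebra Appl. 390 (2004) 155--174.

\bibitem{BLS}
T.~B\i y\i ko\u{g}lu, J.~Leydold, P.~F.~Stadler, Laplacian Eigenvectors of Graphs, Lecture Notes in Mathematics 1915, Springer, 2007.

\bibitem{BCN}
A.~E.~Brouwer, A.~M.~Cohen, A.~Neumaier, Distance-Regular Graphs, Springer, 1989.

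\bibitem{DGLS}
E.~B.~Davies, G.~M.~L.~Gladwell, J.~Leydold, P.~F.~Stadler, Discrete nodal domain theorems, Linear Algebra Appl. 336 (2001) 51--60.

\bibitem{HZ}
Y.~He, Q.~Zhao, Hypercube eigenfunctions with two strong nodal domains, arXiv:2609.21978, 2026.

\bibitem{Lewy}
H.~Lewy, On the minimum number of domains in which the nodal lines of spherical harmonics divide the sphere, Comm. Partial Differential Equations 2 (1977) 1233--1244.

\bibitem{Stern}
A.~Stern, Bemerkungen \"uber asymptotisches Verhalten von Eigenwerten und Eigenfunktionen, Dissertation, G\"ottingen, 1925.

\bibitem{VV}
A.~Valyuzhenich, K.~Vorob'ev, On strong nodal domains for eigenfunctions of Hamming graphs, arXiv:2502.14543, 2025.

\bibitem{VMV}
K.~Vorob'ev, I.~Mogilnykh, A.~Valyuzhenich, Minimum supports of eigenfunctions of Johnson graphs, Discrete Math. 341 (2018) 2151--2158.

\end{thebibliography}

\end{document}
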